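\documentclass[leqno]{amsart}

\usepackage{stmaryrd,amssymb,amsmath,amsthm}

\newcommand{\sw}{\bigcurlyvee}
\newcommand{\bbe}{\mathbb{E}}
\newcommand{\bbn}{\mathbb{N}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\mcw}{\mathcal{W}}
\newcommand{\bfS}{\mathbf{S}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Tor}{\operatorname{Tor}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Telescoping sums and Whitehead products]{Telescoping sums and Whitehead products\\in shrinking wedges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X=\bigcurlyvee_{j\in\mathbb{N}}X_j$ be a shrinking wedge of $(n-1)$-connected CW-complexes, $n\geq 2$. When the complexes are finite, Brazas proved that the group $\mathcal{W}_{2n-1}(X)$ of infinite sums of wedge-disjoint Whitehead products is canonically isomorphic to $\prod_{j}\big(\pi_n(X_j)\otimes\prod_{k>j}\pi_n(X_k)\big)$. We give a short proof that uses one telescoping sum and the classical calculation for a wedge of two spaces. The proof does not need finiteness. It also shows that $\mathcal{W}_{2n-1}(X)$ is the entire kernel of $\pi_{2n-1}(X)\to\prod_j\pi_{2n-1}(X_j)$, as Brazas conjectured.
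\end{abstract}

\maketitle

\section{Introduction}

Since the work of Barratt and Milnor \cite{BM}, the shrinking wedge $\bbe_n$ of countably many $n$-spheres has been a test case for algebraic topology beyond CW-complexes. In a shrinking wedge $X=\sw_{j\in\bbn}X_j$ one can add infinitely many maps at once, and the problem is to account for the resulting homotopy classes. Suppose that the $X_j$ are $(n-1)$-connected CW-complexes, $n\geq 2$, and let $\sigma:X\to\prod_jX_j$ be the inclusion. Eda and Kawamura \cite{EK} proved that $X$ is $(n-1)$-connected and that $\sigma_\#:\pi_m(X)\to\prod_j\pi_m(X_j)$ is an isomorphism for $m=n$; a second proof appears in \cite{BrSeq}. Kawamura \cite{Ka} showed that $\sigma_\#$ is a split epimorphism for every $m\geq 2$.

For a finite wedge, the kernel of $\sigma_\#$ can first be non-trivial in degree $2n-1$, where it is generated by Whitehead products of classes from different summands \cite[\S XI.1]{Wh}. Brazas \cite{BrWh} introduced the infinite counterpart $\mcw_{2n-1}(X)$ of this group. It consists of the infinite sums of products $[\alpha,\beta]$ in which $\alpha,\beta\in\pi_n(X)$ are carried by disjoint sets of summands (Definition \ref{wdef}). His main result \cite[Theorem 1.1]{BrWh} is the following theorem for finite complexes, without its last sentence. For finite complexes, that sentence is \cite[Conjecture 1.3]{BrWh}. We put $X_{>j}=\sw_{k>j}X_k$.

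\begin{theorem}\label{main}
Let $n\geq 2$ and let $X=\sw_{j\in\bbn}X_j$ be a shrinking wedge of $(n-1)$-connected CW-complexes. The formula
\[\Phi\Bigg(\bigg(\sum_{i=1}^{N_j}[f_{j,i}]\otimes[g_{j,i}]\bigg)_{j\in\bbn}\Bigg)=\Bigg[\sum_{j=1}^{\infty}\sum_{i=1}^{N_j}[f_{j,i},g_{j,i}]\Bigg]\]
defines an injective homomorphism $\Phi:\prod_{j}\big(\pi_n(X_j)\otimes\pi_n(X_{>j})\big)\to\pi_{2n-1}(X)$ with image $\mcw_{2n-1}(X)$, and
\[\mcw_{2n-1}(X)\cong\prod_{j=1}^{\infty}\Big(\pi_n(X_j)\otimes\prod_{k>j}\pi_n(X_k)\Big).\]
Furthermore, $\mcw_{2n-1}(X)$ is the kernel of $\sigma_\#:\pi_{2n-1}(X)\to\prod_j\pi_{2n-1}(X_j)$.
\end{theorem}

The only earlier proof that we know, the one in \cite{BrWh}, rearranges an arbitrary infinite sum of Whitehead products into a standard form. This takes an infinite commutativity theorem \cite{BrCube,EK}, versions of bilinearity and graded symmetry with control on the images of homotopies, and an expansion of Whitehead products of infinite sums. Injectivity is a separate argument, which commutes a tensor product with an infinite direct product and so uses finiteness. Both halves rely on the Eda--Kawamura theorem.

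We use none of these results, because we decompose all homotopy classes and not only sums of Whitehead products. Given $f:S^m\to X$, let $f_j$ be obtained from $f$ by collapsing $X_1,\dots,X_{j-1}$. Then
\[f\simeq(f_1-f_2)+(f_2-f_3)+(f_3-f_4)+\cdots,\]
and this expansion identifies $\pi_m(X)$ with the product of the kernels of the maps $\pi_m(X_j\vee X_{>j})\to\pi_m(X_{>j})$ (Lemma \ref{telescope}). The tail $X_{>j}$ is as wild as $X$ itself. However, the usual calculation for a wedge of two spaces works as soon as \emph{one} of them is a CW-complex (Lemma \ref{twosummands}). These two lemmas give the injectivity and the image of $\Phi$ together, and they reprove the Eda--Kawamura theorem for CW-complexes on the way. Only textbook results are quoted in the proof.

The rebracketing behind the expansion is the Eilenberg--Mazur swindle; compare \cite{Ma}. Its closest predecessor in this setting is the infinite vertical concatenation of \cite[\S 2.2]{BrWh}, which sums a recursion $f_j\simeq g_j+f_{j+1}$ and is used there to expand Whitehead products. The general plan of detaching summands one at a time goes back, as far as we know, to \cite{EK}. The map $\bfS$ below, the factorization of $\Phi$ through it, and the statement of Lemma \ref{closure} are from \cite[\S 4]{BrWh}. What we add is the product decomposition of Lemma \ref{telescope} and its combination with Lemma \ref{twosummands}.

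\begin{example}
Theorem \ref{main} and the splitting of $\sigma_\#$ give
\[\pi_{2n-1}(\bbe_n)\cong\pi_{2n-1}(S^n)^{\bbn}\oplus\prod_{j=1}^{\infty}\prod_{k>j}\bbz.\]
In particular, $\pi_3(\bbe_2)\cong\bbz^{\bbn}$. The displayed group was identified in \cite{BrCech} with the \v{C}ech homotopy group $\check{\pi}_{2n-1}(\bbe_n)$ and was shown there to be a direct summand of $\pi_{2n-1}(\bbe_n)$.
\end{example}

\section{Preliminaries and notation}

Our notation mostly follows \cite{BrWh}. Spaces are Hausdorff, maps and homotopies are based, and homology is singular with integer coefficients. The basepoint of a CW-complex is taken to be a $0$-cell, as can be arranged by subdividing. It has an open neighborhood that deformation retracts onto it \cite[Proposition A.5]{Ha}.

For $m\geq1$, let $\Omega^m(Y)$ be the set of maps $(I^m,\partial I^m)\to(Y,y_0)$. Concatenation and reversal in the first coordinate are written $f+g$ and $-f$, and $f-g$ means $f+(-g)$. We keep the additive notation for $m=1$, without assuming commutativity. The \emph{Whitehead product} $[f,g]\in\Omega^{2n-1}(Y)$ of $f,g\in\Omega^n(Y)$ is the map on $\partial I^{2n}\cong I^{2n-1}/\partial I^{2n-1}$ that sends $(s,t)$ to $f(s)$ if $t\in\partial I^n$ and to $g(t)$ if $s\in\partial I^n$. For $n\geq2$ it induces a natural bilinear operation on homotopy classes \cite[\S X.7]{Wh}.

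\begin{remark}\label{classical}
We need two classical theorems, both valid for arbitrary spaces.
\begin{enumerate}
\item (Hurewicz, \cite[\S 7.5]{Sp}) Let $B\subseteq Z$ both be simply connected and let $d\geq2$. The groups $\pi_i(Z,B)$ vanish for all $i<d$ if and only if the groups $H_i(Z,B)$ do. In that case the Hurewicz map $\pi_d(Z,B)\to H_d(Z,B)$ is an isomorphism.
\item (K\"unneth, \cite[\S 4.6 and \S 5.3]{Sp}) Suppose that $\{A,Y\}$ is an excisive couple in $A\vee Y$, that is, $H_*(A,a_0)\to H_*(A\vee Y,Y)$ is an isomorphism. Then the cross product
\[\bigoplus_{p+q=i}H_p(A,a_0)\otimes H_q(Y,y_0)\to H_i(A\times Y,A\vee Y)\]
is injective with cokernel $\bigoplus_{p+q=i-1}\Tor\big(H_p(A,a_0),H_q(Y,y_0)\big)$.
\end{enumerate}
\end{remark}

\subsection{Infinite sums}

\begin{definition}
A sequence $\{f_j\}_{j\in\bbn}$ in $\Omega^m(Y)$ \emph{converges to $y_0$} if each neighborhood of $y_0$ contains $\im(f_j)$ for all large $j$. Its \emph{sum} $\sum_{j}f_j\in\Omega^m(Y)$ is then the map that runs through $f_j$ on $\big[\frac{j-1}{j},\frac{j}{j+1}\big]\times I^{m-1}$ and equals $y_0$ on $\{1\}\times I^{m-1}$.
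\end{definition}

Clearly $h\circ\sum_jf_j=\sum_jh\circ f_j$ for any map $h$ defined on $Y$.

\begin{remark}[Rebracketing]\label{rebracket}
Suppose the division points $\frac{j}{j+1}$ are replaced by another strictly increasing sequence in $(0,1)$ with limit $1$. This reparameterizes the first coordinate by an increasing homeomorphism of $I$, which is linearly homotopic to the identity rel endpoints. Hence the class of a sum does not change when consecutive terms are bracketed into finite blocks, and
\begin{equation}\label{tail}
\Big[\sum_{j\geq1}f_j\Big]=[f_1]+\dots+[f_{k-1}]+\Big[\sum_{j\geq k}f_j\Big]\qquad\text{for all }k\in\bbn.
\end{equation}
\end{remark}

\subsection{Shrinking wedges}

\begin{definition}
The \emph{shrinking wedge} $X=\sw_{j\in\bbn}X_j$ of based spaces $X_j$ is their one-point union, with basepoint $x_0$ and the following topology. A set is open if it meets each $X_j$ in an open set and, in case it contains $x_0$, contains all but finitely many $X_j$.
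\end{definition}

Every union of summands is a retract of $X$, so we regard its homotopy groups as subgroups of those of $X$. The tail $X_{\geq j}=\sw_{k\geq j}X_k$ is the ordinary wedge $X_j\vee X_{>j}$ of two closed subspaces. Let $p_j:X\to X_j$ collapse the other summands to $x_0$, so that $\sigma=(p_j)_j$. Let $r_j:X\to X$ collapse $X_1,\dots,X_{j-1}$ to $x_0$ and fix $X_{\geq j}$. Then $r_1$ is the identity and $r_j\circ r_k=r_{\max(j,k)}$.

Each neighborhood of $x_0$ contains a tail, so any sequence of maps $f_j\in\Omega^m(X_{\geq j})$ converges to $x_0$. For the same reason, homotopies $f_j\simeq g_j$ in $X_{\geq j}$, placed side by side, form a continuous homotopy $\sum_jf_j\simeq\sum_jg_j$. Thus for $m\geq1$ we have a well-defined function
\[\bfS:\prod_{j\in\bbn}\pi_m(X_{\geq j})\to\pi_m(X),\qquad\bfS\big(([f_j])_j\big)=\Big[\sum_jf_j\Big].\]

\section{A telescoping identity}

\begin{lemma}\label{telescope}
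Let $X=\sw_{j\in\bbn}X_j$ be any shrinking wedge, let $m\geq1$, and put
\[K_j=\{\beta\in\pi_m(X_{\geq j})\mid r_{j+1\#}(\beta)=0\}.\]
Then $\bfS$ restricts to a bijection $\prod_jK_j\to\pi_m(X)$, with inverse
\[D(\alpha)=\big(r_{j\#}(\alpha)-r_{j+1\#}(\alpha)\big)_{j\in\bbn}.\]
If $m\geq2$, this bijection is an isomorphism of groups.
\end{lemma}

\begin{proof}
Let $\alpha=[f]$ and $f_j=r_j\circ f$. The $j$-th coordinate of $D(\alpha)$ is $[f_j-f_{j+1}]$. It lies in $K_j$ because $r_{j+1}$ carries both $f_j$ and $f_{j+1}$ to $f_{j+1}$. The sequence $f_1,-f_2,f_2,-f_3,f_3,\dots$ converges to $x_0$, and Remark \ref{rebracket} lets us bracket its sum in two ways:
\[(f_1-f_2)+(f_2-f_3)+\cdots\;\simeq\;f_1+(-f_2+f_2)+(-f_3+f_3)+\cdots.\]
Since $-f_j+f_j$ is null-homotopic in $X_{\geq j}$, we get $\bfS(D(\alpha))=\bfS(\alpha,0,0,\dots)=\alpha$.

Conversely, let $\alpha=\bfS((\beta_j)_j)$, where $\beta_j=[g_j]\in K_j$ and $g_j\in\Omega^m(X_{\geq j})$. For $j<k$ we have $r_{k\#}(\beta_j)=r_{k\#}r_{j+1\#}(\beta_j)=0$, and for $j\geq k$ we have $r_k\circ g_j=g_j$. So \eqref{tail} gives $r_{k\#}(\alpha)=\big[\sum_{j\geq k}g_j\big]$ for every $k$. Splitting off the first term, we find $r_{k\#}(\alpha)=\beta_k+r_{k+1\#}(\alpha)$. Thus $D(\alpha)=(\beta_k)_k$.

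If $m\geq2$, the groups are abelian, so $D$ is a homomorphism, and hence so is its inverse.
\end{proof}

\section{Whitehead products in shrinking wedges}

Throughout this section, $n\geq2$.

\subsection{The wedge of a CW-complex and an arbitrary space}

The next lemma is classical when both spaces are CW-complexes \cite[\S XI.1]{Wh}. We go through the standard proof to show that it asks nothing of the local structure of $Y$.

\begin{lemma}\label{twosummands}
Let $A$ be an $(n-1)$-connected CW-complex and let $Y$ be a path-connected based space.
\begin{enumerate}
\item The retraction $A\vee Y\to Y$ induces an isomorphism on $\pi_m$ for $1\leq m<n$.
\item Suppose $Y$ is $(n-1)$-connected, and let $L$ be the kernel of $\pi_m(A\vee Y)\to\pi_m(A\times Y)$. If $2\leq m\leq2n-2$, then $L=0$. If $m=2n-1$, then $\alpha\otimes\beta\mapsto[\alpha,\beta]$ is an isomorphism $\pi_n(A)\otimes\pi_n(Y)\to L$.
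\end{enumerate}
\end{lemma}

\begin{proof}
(1) After a based homotopy equivalence, we may assume that $a_0$ is the only cell of $A$ of dimension less than $n$ \cite[Proposition 4.15]{Ha}. Then $A\vee Y$ is obtained from $Y$ by attaching cells of dimension at least $n$, so the pair $(A\vee Y,Y)$ is $(n-1)$-connected \cite[\S 7.6]{Sp}. Hence $\pi_m(Y)\to\pi_m(A\vee Y)$ is onto for $m<n$, and the retraction induces its inverse.

(2) Choose a neighborhood $U$ of $a_0$ in $A$ that deformation retracts onto $a_0$. Then $U\vee Y$ is a neighborhood of the closed set $Y$ that deformation retracts onto $Y$. So the quotient map $(A\vee Y,Y)\to(A,a_0)$ is a homology isomorphism \cite[Proposition 2.22]{Ha}, and so is its section, the inclusion. The K\"unneth theorem of Remark \ref{classical} therefore applies. As $H_*(A,a_0)$ and $H_*(Y,y_0)$ vanish below degree $n$, it shows that $H_i(A\times Y,A\vee Y)$ is zero for $i<2n$ and is $H_n(A,a_0)\otimes H_n(Y,y_0)$ for $i=2n$.

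The space $A\times Y$ is simply connected, and so is $A\vee Y$ by (1). The Hurewicz theorem now gives $\pi_i(A\times Y,A\vee Y)=0$ for $i<2n$, and an isomorphism
\[\pi_n(A)\otimes\pi_n(Y)\cong\pi_{2n}(A\times Y,A\vee Y).\]
By naturality of the cross product, this isomorphism takes $[f]\otimes[g]$ to the class of $f\times g:(I^{2n},\partial I^{2n})\to(A\times Y,A\vee Y)$.

Finally, $\pi_i(A\vee Y)\to\pi_i(A)\times\pi_i(Y)$ is onto for all $i$. So the boundary map of the pair is an isomorphism $\pi_{m+1}(A\times Y,A\vee Y)\to L$. Both claims follow, since the restriction of $f\times g$ to $\partial I^{2n}$ is $[f,g]$.
\end{proof}

\subsection{Infinite sums of wedge-disjoint products}

\begin{definition}[{\cite[\S 4.2]{BrWh}}]\label{wdef}
Let $X=\sw_{j\in\bbn}X_j$. Classes $\alpha,\beta\in\pi_n(X)$ are \emph{wedge-disjoint} if they have representatives in $\bigcup_{j\in F}X_j$ and $\bigcup_{j\in G}X_j$, respectively, for some disjoint $F,G\subseteq\bbn$. Let $P\leq\pi_{2n-1}(X)$ be the subgroup generated by the products $[\alpha,\beta]$ of such pairs. Then $\mcw_{2n-1}(X)$ is the set of classes $\big[\sum_ih_i\big]$, where $\{h_i\}_{i\in\bbn}$ converges to $x_0$ and $[h_i]\in P$ for all $i$.

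A subgroup of $\pi_{2n-1}(X)$ is \emph{closed under infinite sums} if it contains $\big[\sum_ih_i\big]$ whenever $\{h_i\}_{i\in\bbn}$ converges to $x_0$ and it contains every $[h_i]$.
\end{definition}

\begin{lemma}\label{closure}
If each $X_j$ is a CW-complex, then $\ker(\sigma_\#)\leq\pi_{2n-1}(X)$ contains $P$ and is closed under infinite sums. In particular, $\mcw_{2n-1}(X)\subseteq\ker(\sigma_\#)$.
\end{lemma}

\begin{proof}
Since $\ker(\sigma_\#)=\bigcap_j\ker(p_{j\#})$, it is enough to treat $\ker(p_{j\#})$ for a fixed $j$. If $\alpha$ and $\beta$ are wedge-disjoint, then $p_{j\#}$ kills one of them, and so it kills $[\alpha,\beta]$. Now let $\{h_i\}_{i\in\bbn}$ converge to $x_0$, with each $p_j\circ h_i$ null-homotopic. For large $k$, the map $\sum_{i\geq k}p_j\circ h_i$ has image in a neighborhood of $x_0$ in $X_j$ that deformation retracts onto $x_0$, so it is null-homotopic too. By \eqref{tail}, $p_{j\#}\big[\sum_ih_i\big]=0$.
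\end{proof}

\subsection{Computing $\mcw_{2n-1}(X)$}

\begin{proof}[Proof of Theorem \ref{main}]
For $1\leq m<n$, Lemma \ref{twosummands}(1), applied to $X_j\vee X_{>j}$, shows that the groups $K_j$ of Lemma \ref{telescope} are trivial. Hence the path-connected space $X$ is $(n-1)$-connected. The same holds for each $X_{>j}$, which is a shrinking wedge of the same kind. So Lemma \ref{twosummands}(2) also applies to $X_j\vee X_{>j}$.

Let $m\geq2$. The group $K_j$ contains $\pi_m(X_j)$, and $p_{j\#}$ retracts it onto this subgroup. Therefore
\[K_j=\pi_m(X_j)\oplus L_j,\quad\text{where }L_j=\ker\big(\pi_m(X_j\vee X_{>j})\to\pi_m(X_j\times X_{>j})\big),\]
and Lemma \ref{telescope} becomes an isomorphism
\begin{equation}\label{split}
\bfS:\prod_{j\in\bbn}\big(\pi_m(X_j)\oplus L_j\big)\to\pi_m(X).
\end{equation}
Since $p_j\circ r_j=p_j$ and $p_j\circ r_{j+1}$ is constant, $p_{j\#}$ takes the same value on $\alpha$ as on the $j$-th coordinate of $D(\alpha)$. Thus \eqref{split} turns $\sigma_\#$ into the projection onto $\prod_j\pi_m(X_j)$, and $\bfS$ maps $\prod_jL_j$ isomorphically onto $\ker(\sigma_\#)$.

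Take $m=2n-1$. By Lemma \ref{twosummands}(2), the Whitehead product gives isomorphisms $\phi_j:\pi_n(X_j)\otimes\pi_n(X_{>j})\to L_j$. The formula in the theorem says that $\Phi=\bfS\circ\prod_j\phi_j$. So $\Phi$ is well defined and is an isomorphism onto $\ker(\sigma_\#)$. The maps $h_j=\sum_{i=1}^{N_j}[f_{j,i},g_{j,i}]$ in that formula converge to $x_0$ and represent elements of $P$. With Lemma \ref{closure}, this gives
\[\ker(\sigma_\#)=\im(\Phi)\subseteq\mcw_{2n-1}(X)\subseteq\ker(\sigma_\#),\]
so all three are equal.

Finally, take $m=n$. Since $n\leq2n-2$, every $L_j$ is zero, and \eqref{split} gives $\pi_n(X)\cong\prod_j\pi_n(X_j)$. Applied to $X_{>j}$, this reads $\pi_n(X_{>j})\cong\prod_{k>j}\pi_n(X_k)$. Substituting into the domain of $\Phi$ yields the stated description of $\mcw_{2n-1}(X)$.
\end{proof}

By Theorem \ref{main} and Lemma \ref{closure}, $\mcw_{2n-1}(X)$ is a subgroup that contains $P$ and is closed under infinite sums. By its definition it is the smallest one, which recovers the other description of $\mcw_{2n-1}(X)$ in \cite{BrWh}. We can also read off the following from \eqref{split} and Lemma \ref{twosummands}(2).

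\begin{corollary}
For $X$ as in Theorem \ref{main}, the map $\sigma_\#:\pi_m(X)\to\prod_j\pi_m(X_j)$ is an isomorphism for $2\leq m\leq2n-2$, and
\[\pi_{2n-1}(X)\cong\prod_{j=1}^{\infty}\pi_{2n-1}(X_j)\;\oplus\;\prod_{j=1}^{\infty}\Big(\pi_n(X_j)\otimes\prod_{k>j}\pi_n(X_k)\Big).\]
\end{corollary}

\begin{remark}
Lemma \ref{twosummands} fails if both spaces are allowed to be wild at the basepoint: Griffiths \cite{Gr} found two contractible spaces whose wedge is not simply connected. The proof above never meets this difficulty, because it only ever separates a single CW-complex $X_j$ from the tail $X_{>j}$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BM} M.G. Barratt and J. Milnor, \emph{An example of anomalous singular homology}, Proc. Amer. Math. Soc. \textbf{13} (1962), 293--297.

\bibitem{BrCube} J. Brazas, \emph{The infinitary $n$-cube shuffle}, arXiv:2006.08738 (2020).

\bibitem{BrSeq} J. Brazas, \emph{Sequential $n$-connectedness and infinite factorization in higher homotopy groups}, arXiv:2103.13456 (2021).

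\bibitem{BrWh} J. Brazas, \emph{Identities for Whitehead products and infinite sums}, arXiv:2408.10430 (2024).

\bibitem{BrCech} J. Brazas, \emph{The \v{C}ech homotopy groups of a shrinking wedge of spheres}, arXiv:2501.15730 (2025).

\bibitem{EK} K. Eda and K. Kawamura, \emph{Homotopy and homology groups of the $n$-dimensional Hawaiian earring}, Fund. Math. \textbf{165} (2000), 17--28.

\bibitem{Gr} H.B. Griffiths, \emph{The fundamental group of two spaces with a common point}, Quart. J. Math. Oxford (2) \textbf{5} (1954), 175--190.

\bibitem{Ha} A. Hatcher, \emph{Algebraic Topology}, Cambridge University Press, 2002.

\bibitem{Ka} K. Kawamura, \emph{Low dimensional homotopy groups of suspensions of the Hawaiian earring}, Colloq. Math. \textbf{96} (2003), 27--39.

\bibitem{Ma} B. Mazur, \emph{On embeddings of spheres}, Bull. Amer. Math. Soc. \textbf{65} (1959), 59--65.

\bibitem{Sp} E.H. Spanier, \emph{Algebraic Topology}, McGraw-Hill, 1966.

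\bibitem{Wh} G.W. Whitehead, \emph{Elements of Homotopy Theory}, Graduate Texts in Mathematics 61, Springer, 1978.

\end{thebibliography}

\end{document}
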